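\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\sN}{\mathscr N}
\newcommand{\sM}{\mathscr M}
\newcommand{\sS}{\mathscr S}
\newcommand{\sB}{\mathscr B}
\newcommand{\TT}{\mathbb T}

\title{Exact Solution of the Kiefer--Weiss Problem\\ for Exponential Families and Small Error Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,X_2,\dots$ be independent observations from a one-parameter exponential family. The Kiefer--Weiss problem asks for a sequential test of $\theta=\theta_0$ against $\theta=\theta_1$ which minimizes the largest average sample number, subject to bounds $\alpha$ and $\beta$ on the error probabilities. Since 1957 it has been approached through the modified problem, in which the average sample number is minimized at one parameter point. This reduction was known to be exact in symmetric cases.

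We prove that it is exact in every exponential family whenever $\alpha,\beta\le\varepsilon$. No relation between $\alpha$ and $\beta$ is required, and one $\varepsilon>0$ serves all pairs of hypotheses in a compact interval. The least favourable distribution is a unique point mass. The minimax tests are truncated generalized sequential probability ratio tests, characterized by backward induction and three scalar equations.

We also prove that the reduction is false in general. It fails in every exponential family, for every $\alpha\ne1/2$, in the regime of locally most powerful tests.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be independent and identically distributed observations whose law $P_\theta$, $\theta\in\Theta$, belongs to a one-parameter exponential family. We test $H_0:\theta=\theta_0$ against $H_1:\theta=\theta_1$, where $\theta_0<\theta_1$. Our aim is to find the sequential tests whose largest average sample number is as small as the error probabilities permit.

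We use the notation of \citet{NN}. A sequential test is a pair $(\psi,\phi)$ of sequences of measurable functions $\psi_n(x_1,\dots,x_n)$ and $\phi_n(x_1,\dots,x_n)$, $n\ge1$, with values in $[0,1]$. On reaching stage $n$ the test stops with probability $\psi_n$. If it stops, it rejects $H_0$ with probability $\phi_n$ and accepts $H_0$ otherwise. With $\tau=\tau_\psi$ denoting the stopping time, put
\[
\alpha(\psi,\phi)=P_{\theta_0}(\text{reject }H_0),\qquad
\beta(\psi,\phi)=P_{\theta_1}(\text{accept }H_0),\qquad
\sN(\theta;\psi)=E_\theta\tau_\psi .
\]
For $\alpha,\beta\in(0,1)$, let $\sS(\alpha,\beta)$ consist of the tests with $\alpha(\psi,\phi)\le\alpha$ and $\beta(\psi,\phi)\le\beta$. The problem of \citet{KW} is to attain
\begin{equation}\label{kw}
\sN^*=\inf_{(\psi,\phi)\in\sS(\alpha,\beta)}\ \sup_{\theta\in\Theta}\sN(\theta;\psi).
\end{equation}
We call a test attaining it \emph{minimax}. The \emph{modified} problem is to attain, for a given $\theta$,
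\begin{equation}\label{mkw}
\sM(\theta)=\inf_{(\psi,\phi)\in\sS(\alpha,\beta)}\sN(\theta;\psi).
\end{equation}

When the average sample number is calculated under a fixed mixture $\int P_\theta\,d\pi(\theta)$, optimal tests can be found by optimal stopping. This was done by \citet{N09} for two simple hypotheses and by \citet{NN} for locally most powerful tests. The difficulty in \eqref{kw} is to know which $\pi$ to use. Kiefer and Weiss proposed a point mass. Indeed, if a solution of \eqref{mkw} at $\theta^*$ has its largest average sample number at $\theta^*$, then it is minimax and $\sN^*=\sM(\theta^*)$. In this case we say that the Kiefer--Weiss problem \emph{reduces} to the modified one.

To our knowledge, the reduction has been proved only under symmetry. \citet{W62} treated normal and symmetric Bernoulli problems with $\alpha=\beta$; see also \citet{Lai} and \citet{ZMS}, who treat the Wiener process. For other problems there are approximations. Starting from the 2-SPRT of \citet{L76}, \citet{H83} attained $\sN^*$ to within $o(|\log\alpha|^{1/2})$ when $\log\alpha/\log\beta$ stays away from $0$ and $\infty$, and \citet{DN} obtained a bounded remainder. \citet{FW} studied asymmetric Bernoulli problems numerically. \citet{NNF} and \citet{NF} found the reduction to hold, within computing precision, in all their examples. The former were pessimistic about a proof that it always holds, even for Bernoulli observations. A recent account of the problem is in the introduction of \citet{FPZ}.

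We answer the question in two directions. Theorem \ref{main} shows that the reduction is exact in every exponential family once both error probabilities are small, and it characterizes all minimax tests. Theorem \ref{fail} shows that, in every such family, the reduction fails when the hypotheses are close and the power is slightly above the size. Thus Theorem \ref{main} cannot be extended to all $(\alpha,\beta)$. We do not compute the threshold $\varepsilon$ below which it applies.

\section{Assumptions and Notation}

The following is our only assumption on the observations.

\medskip\noindent{\sc Assumption 1.} {\em The set $\Theta$ is an open interval, and $X_1$ has density
\[
f_\theta(x)=\exp\{\theta x-\kappa(\theta)\},\qquad\theta\in\Theta,
\]
with respect to a $\sigma$-finite measure $\mu$ on $\mathbb R$ which is not concentrated at one point.}

\medskip
Lattice distributions are allowed. We write $S_n=X_1+\dots+X_n$, and $f_\theta^n$ for the joint density. Randomization is carried out with independent uniform variables, which are regarded as part of the data. We write $I_A$ for the indicator of $A$, and $E[U;A]$ for $E(UI_A)$. We shall often use that $X_1$ is stochastically increasing in $\theta$.

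For $\theta\in[\theta_0,\theta_1]$ put
\[
\Delta=\theta_1-\theta_0,\qquad d_0=\frac{\theta-\theta_0}{\Delta},\qquad d_1=\frac{\theta_1-\theta}{\Delta},\qquad
\hat m=\frac{\kappa(\theta_1)-\kappa(\theta_0)}{\Delta}.
\]
Let $\hat\theta\in(\theta_0,\theta_1)$ be the solution of $\kappa'(\hat\theta)=\hat m$. The reflection $(x,\theta)\mapsto(-x,-\theta)$ interchanges the roles of the two hypotheses, so each statement below has a mirror image.

\section{Reduction to an optimal stopping problem}

For $\theta\in[\theta_0,\theta_1]$ and $\lambda_0,\lambda_1>0$ define the Lagrange function and its infimum,
\[
L(\psi,\phi;\theta,\lambda_0,\lambda_1)=\sN(\theta;\psi)+\lambda_0\alpha(\psi,\phi)+\lambda_1\beta(\psi,\phi),
\qquad R_\theta(\lambda_0,\lambda_1)=\inf_{(\psi,\phi)}L .
\]
The state of the experiment at stage $n$ is
\[
u_n=\lambda_0f_{\theta_0}^n/f_\theta^n,\qquad v_n=\lambda_1f_{\theta_1}^n/f_\theta^n .
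\]
In state $(u,v)$, rejection costs $u$, acceptance costs $v$, and continuation costs $R_\theta(u,v)$. An action is \emph{optimal} if its cost is the least of the three. A test is $(\theta,\lambda_0,\lambda_1)$-\emph{generated}, or simply \emph{generated at $\theta$}, if almost surely it takes an optimal action at each stage $n\ge1$ that it reaches. The next result is classical; see \citet{KW}, \citet{L80} and, for randomized tests, \citet[Section 3]{N09}. These papers also show how to obtain $R_\theta$ by backward induction.

\begin{theorem}\label{bayes}
A test minimizes $L(\cdot\,;\theta,\lambda_0,\lambda_1)$ if and only if it is $(\theta,\lambda_0,\lambda_1)$-generated. In particular, such a test minimizes $\sN(\theta;\cdot)$ among the tests whose error probabilities do not exceed its own.
\end{theorem}

Since $d_1\theta_0+d_0\theta_1=\theta$, the product
\begin{equation}\label{prod}
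u_n^{d_1}v_n^{d_0}=\lambda_0^{d_1}\lambda_1^{d_0}\exp\{-n[d_1\kappa(\theta_0)+d_0\kappa(\theta_1)-\kappa(\theta)]\}
\end{equation}
is non-random and non-increasing in $n$. If $\theta_0<\theta<\theta_1$, it tends to zero. As $R_\theta\ge1$, the generated tests are then truncated. For any $\theta\in[\theta_0,\theta_1]$, the part of a generated test after stage $n$ is $(\theta,u_n,v_n)$-generated. Hence, on $\{\tau>n\}$,
\begin{equation}\label{rest}
E_\theta(\tau-n\mid\text{data up to stage }n)\le R_\theta(u_n,v_n)\le\min\{u_n,v_n\}\le\max\{\lambda_0,\lambda_1\}.
\end{equation}

The threshold form of generated tests is also classical. We need the following version of it.

\begin{lemma}\label{mono}
Let acceptance be optimal at $(u,v)$, and let $v'\le v$ and $u'/v'\ge u/v$. Then acceptance is optimal at $(u',v')$. It is the only optimal action there if $u'/v'>u/v$ and either $v'<v$ or $\theta=\theta_1$.
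\end{lemma}

\begin{proof}
Put $r=v'/v$. As $u'\ge ru$ and $\sN\ge1$, we have $R_\theta(u',v')\ge rR_\theta(u,v)+1-r\ge v'+1-r$. This proves everything except uniqueness when $\theta=\theta_1$, $v'=v$ and $u'>u$. In that case suppose some test has $L\le v$ at $(u',v)$. It has $L\ge v$ at $(u,v)$, so its type I error probability is zero and it never rejects. It stops $P_{\theta_1}$-almost surely, so its type II error probability is one. This gives $L>v$, a contradiction.
\end{proof}

By Lemma \ref{mono} and its mirror image, there are thresholds $\underline s_n\le\overline s_n$, possibly infinite, such that a generated test
\begin{equation}\label{gsprt}
\text{accepts if }S_n<\underline s_n,\qquad\text{continues if }\underline s_n<S_n<\overline s_n,\qquad\text{rejects if }S_n>\overline s_n .
\end{equation}
It accepts only if $S_n\le\underline s_n$ and rejects only if $S_n\ge\overline s_n$. Along a line of slope $\hat m$ in the $(n,S_n)$-plane, $u_n/v_n$ is constant, and $u_n,v_n$ are non-increasing by \eqref{prod}. Hence
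\begin{equation}\label{nested}
\text{the intervals }J_n=[\underline s_n-n\hat m,\ \overline s_n-n\hat m]\text{ decrease with }n .
\end{equation}
We also have, for each $n$,
\begin{equation}\label{oc}
P_\vartheta(\tau\le n,\ \text{accept }H_0)\text{ is non-increasing in }\vartheta .
\end{equation}
To see this, run the test on observations $X_i'\le X_i$ with the same randomization. The two runs agree until the observations first differ, and afterwards $S_i'<S_i$. So if the run on $(X_i)$ accepts at some stage, the other run has accepted by then.

For a test generated at $\theta$ put
\[
\dot\sN(\theta;\psi)=E_\theta\,\tau\,(S_\tau-\tau\kappa'(\theta)).
\]
This is finite, because $\tau$ has a geometric tail by \eqref{rest}. For a truncated test it is the derivative of $\sN(\cdot\,;\psi)$ at $\theta$. We call the test \emph{stationary} if
\begin{equation}\label{stat}
(\vartheta-\theta)\,\dot\sN(\theta;\psi)\le0\quad\text{for all }\vartheta\in[\theta_0,\theta_1].
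\end{equation}
For $\theta_0<\theta<\theta_1$ this means $\dot\sN(\theta;\psi)=0$.

\begin{theorem}\label{exist}
If $\sM(\theta)>2$ for all $\theta\in[\theta_0,\theta_1]$, then there is a stationary test whose error probabilities are exactly $\alpha$ and $\beta$.
\end{theorem}

The proof is in the Appendix.

\section{Maxima of the Average Sample Number}

Stationarity is only a first-order condition. We now give two conditions under which it forces a global maximum of the average sample number.

\subsection{Tests generated at $\hat\theta$}

The first condition places no restriction on the size of the error probabilities.

\begin{theorem}\label{chern}
A stationary test generated at $\hat\theta$ satisfies $\sN(\theta;\psi)\le\sN(\hat\theta;\psi)$ for all $\theta\in\Theta$. Hence it is minimax for its own error probabilities.
\end{theorem}

\begin{proof}
Put $Z_n=S_n-n\hat m$. The intervals $J_n$ are bounded, and equal to a single point for large $n$. Extend them to a continuous decreasing family $J_t$, $t\ge0$, with $0$ in the interior of $J_0$. Let $h=\theta-\hat\theta\ne0$ and $k=\kappa(\theta)-\kappa(\hat\theta)-h\hat m>0$. Let $\ell_t+g_tz$ be the chord of $z\mapsto e^{hz-tk}$ over $J_t$, or the tangent if $J_t$ is a point. The function $\ell_t$ is continuous, $\ell_0>1$ by strict convexity, and $\ell_t\to0$. So $\ell_s=1$ for some $s>0$.

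The function $M_t(z)=e^{hz-tk}-1-g_sz$ decreases in $t$. Also $M_s\le0$ on $J_s$, and $M_s\ge0$ outside the interior of $J_s$. For $n\ge s$ this gives $E_{\hat\theta}[M_n(Z_n);\tau>n]\le0$. For $n<s$ we use that $M_n(Z_n)$ is a martingale with mean zero, and that $Z_\tau$ is not interior to $J_s$ when $\tau\le n$:
\[
E_{\hat\theta}[M_n(Z_n);\tau>n]=-E_{\hat\theta}[M_\tau(Z_\tau);\tau\le n]\le0 .
\]
Summing over $n\ge0$ gives $\sN(\theta;\psi)-\sN(\hat\theta;\psi)-g_s\dot\sN(\hat\theta;\psi)\le0$.
\end{proof}

\begin{remark}
In the problems of \citet{W62}, stationarity at $\hat\theta$ follows from symmetry. Theorem \ref{chern} needs no symmetry. However, stationarity at $\hat\theta$ ties $\lambda_0$ to $\lambda_1$, so the theorem does not allow $\alpha$ and $\beta$ to be prescribed separately.
\end{remark}

\subsection{Tests with small error probabilities}

\begin{theorem}\label{key}
For every compact interval $K\subset\Theta$ there is $\varepsilon>0$ with the following property. Let $\theta_0<\theta_1$ belong to $K$, and let $(\psi,\phi)$ be a stationary test, generated at $\theta$, with both error probabilities at most $\varepsilon$. Then $\theta_0<\theta<\theta_1$, and
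\[
\sN(\vartheta;\psi)<\sN(\theta;\psi)\quad\text{for all }\vartheta\in\Theta,\ \vartheta\ne\theta .
\]
\end{theorem}

The proof, given in the Appendix, has two cases. If $d_0$ and $d_1$ stay away from zero, both boundaries are nearly straight. Then $\tau$ is nearly a concave function of an asymptotically normal variable. This is the picture behind the approximations of \citet{L76} and \citet{H83}. We use it to find the sign of the second derivative of the exact average sample number.

If $d_1\to0$, the acceptance boundary need not be nearly straight, and we do not try to locate it. We show that stationarity makes acceptance rare under $P_\theta$, so that it occurs many standard deviations below the mean. Wald's identity then reduces the assertion to an inequality for the likelihood ratio on this rare event.

\section{Applications to the Kiefer--Weiss problem}

\begin{theorem}\label{main}
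For every compact interval $K\subset\Theta$ there is $\varepsilon>0$ such that the following holds for all $\theta_0<\theta_1$ in $K$ and all $\alpha,\beta\in(0,\varepsilon]$.
\begin{enumerate}
\item[(a)] Minimax tests exist. There is exactly one $\theta^*\in\Theta$ with $\sM(\theta^*)=\sN^*$, and $\theta_0<\theta^*<\theta_1$.
\item[(b)] A test is minimax if and only if it is $(\theta,\lambda_0,\lambda_1)$-generated for some $\theta\in[\theta_0,\theta_1]$ and $\lambda_0,\lambda_1>0$, and
\begin{equation}\label{three}
\alpha(\psi,\phi)=\alpha,\qquad\beta(\psi,\phi)=\beta,\qquad\dot\sN(\theta;\psi)=0 .
\end{equation}
In this case $\theta=\theta^*$, and $\theta^*$ is the only maximum point of $\sN(\cdot\,;\psi)$.
\item[(c)] Every minimax test is truncated and has the form \eqref{gsprt}. If $\mu$ has no atoms, the minimax test is almost surely unique and non-randomized.
\item[(d)] The point mass at $\theta^*$ is the only probability measure $\pi$ on $\Theta$ for which
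\[
\inf_{(\psi,\phi)\in\sS(\alpha,\beta)}\int\sN(\theta;\psi)\,d\pi(\theta)=\sN^* .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $\sN(\theta;\psi)\le3$ for some $\theta\in K$, then one of the two decisions is taken by stage $6$ with $P_\theta$-probability at least $1/4$. The log-likelihood ratios of six observations are tight, uniformly over parameters in $K$. So the corresponding error probability is bounded below by a positive constant depending only on $K$. Thus Theorem \ref{exist} applies when $\varepsilon$ is small.

Let $(\psi^*,\phi^*)$ be the test it provides, generated by $(\theta^*,\lambda_0^*,\lambda_1^*)$. By Theorems \ref{key} and \ref{bayes}, $\theta_0<\theta^*<\theta_1$ and
\[
\sN^*\le\sup_\theta\sN(\theta;\psi^*)=\sN(\theta^*;\psi^*)=\sM(\theta^*)\le\sN^* .
\]
Since $\sN(\theta;\psi^*)<\sN^*$ for $\theta\ne\theta^*$, we get (a) and (d). The same argument applies to any generated test satisfying \eqref{three}. This proves the ``if'' part and the last sentence of (b).

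Conversely, let $(\psi,\phi)$ be minimax. Its Lagrange function at $(\theta^*,\lambda_0^*,\lambda_1^*)$ is at most $\sN^*+\lambda_0^*\alpha+\lambda_1^*\beta$, which is the minimum value. Hence the test is $(\theta^*,\lambda_0^*,\lambda_1^*)$-generated, its error probabilities are $\alpha$ and $\beta$, and $\sN(\theta^*;\psi)=\sN^*$. It is truncated and $\sN(\cdot\,;\psi)$ has a maximum at $\theta^*$, so $\dot\sN(\theta^*;\psi)=0$. This proves (b). All minimax tests therefore have the same thresholds, which gives (c).
\end{proof}

\begin{remark}
By \eqref{oc}, the same tests are minimax for $\theta\le\theta_0$ against $\theta\ge\theta_1$. Part (b) justifies the algorithm of \citet{NNF} for small error probabilities. It also replaces their global maximization of $\sN(\cdot\,;\psi)$ by the last equation in \eqref{three}.
\end{remark}

We turn to the regime of the locally most powerful tests of \citet{Berk} and \citet{NN}. Here the size is fixed, $\theta_1$ is close to $\theta_0$, and the bound on $\beta$ is in effect a bound on the slope of the power function.

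\begin{theorem}\label{fail}
Fix $\theta_0\in\Theta$ and $\alpha\in(0,1)$, $\alpha\ne1/2$. There are $\eta,\varepsilon>0$ with the following property. If $\Delta=\theta_1-\theta_0$ and $\gamma=1-\alpha-\beta$ satisfy $0<\Delta/\varepsilon\le\gamma\le\varepsilon$, then
\[
\sN^*\ge(1+\eta)\sup_{\theta\in\Theta}\sM(\theta).
\]
In particular, the Kiefer--Weiss problem does not reduce to the modified one.
\end{theorem}

The proof is in the Appendix. The theorem covers normal and Bernoulli observations. In this regime, a measure $\pi$ can give the minimax value only if it is a genuine mixture.

\section{Appendix}

\subsection{Proof of Theorem \ref{exist}}

Some fixed-sample test, of size $n_0$ say, has error probabilities with sum at most $\frac12\min\{\alpha,\beta\}$. Choose an integer $M>2n_0/\min\{\alpha,\beta\}$ and put $\Pi=[\theta_0,\theta_1]\times[1,M]^2$. Then
\begin{equation}\label{box}
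R_\theta(\lambda_0,\lambda_1)<M\min\{\alpha,\beta\}\quad\text{on }\Pi .
\end{equation}
For $x=(\theta,\lambda_0,\lambda_1)\in\Pi$ let $\Phi(x)$ be the set of vectors
\[
\bigl(\dot\sN(\theta;\psi),\ \alpha(\psi,\phi)-\alpha,\ \beta(\psi,\phi)-\beta\bigr)
\]
of the $x$-generated tests. Describe a test by the conditional probabilities $r_n,a_n$, given the observations, of rejecting and of accepting at stage $n$. These are arbitrary non-negative functions of $(x_1,\dots,x_n)$ with $\sum_n(r_n+a_n)\le1$, and all the characteristics are affine in them. By Theorem \ref{bayes}, $\Phi(x)$ is non-empty and convex.

By \eqref{rest} and Markov's inequality, $P_\theta(\tau>2Mi)\le2^{-i}$ for $i\ge1$. Moreover,
\[
P_{\theta_0}(\tau=n,\ \text{reject})\le E_\theta[u_n;\tau=n,\ \text{reject}]\le MP_\theta(\tau=n),
\]
and likewise for acceptance. The $n$th term of the series for $\dot\sN$ is at most $Cn^{3/2}P_\theta(\tau=n)^{1/2}$ in absolute value. So the series for all the characteristics converge uniformly over the tests generated by points of $\Pi$, and $\Phi$ is bounded. Truncating such a test at $n$, with the cheaper decision at $n$, increases $L$ by at most $MP_\theta(\tau>n)$. Hence $R$ is the infimum of $L$ over truncated tests, and is upper semicontinuous on $\Pi$.

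Let $x_j\to x$ and take $x_j$-generated tests. Along a subsequence, each $r_n$ and each $a_n$ converges weak-$*$ in $L^\infty(\mu^n)$. The limits define a test. Both $f_\theta^n$ and $S_nf_\theta^n$ are continuous in $\theta$ as elements of $L^1(\mu^n)$, so the characteristics converge to those of the limit test. By upper semicontinuity it minimizes $L$ at $x$. Thus $\Phi$ has a closed graph.

Apply Kakutani's fixed point theorem to $(x,y)\mapsto\{\operatorname{proj}_\Pi(x+y)\}\times\Phi(x)$ on the product of $\Pi$ and a large closed ball. We get $y\in\Phi(x)$ with $\langle y,x'-x\rangle\le0$ for all $x'\in\Pi$. The first coordinate gives \eqref{stat}. If $\lambda_0=M$, the second gives $\alpha(\psi,\phi)\ge\alpha$, contrary to \eqref{box}. So $\lambda_0<M$, and likewise $\lambda_1<M$; therefore $(\psi,\phi)\in\sS(\alpha,\beta)$. If $\lambda_0=1$, comparison with rejection at stage $1$ gives $\sM(\theta)\le R_\theta\le2$, which is excluded. Likewise $\lambda_1>1$. Both multipliers are interior, so the last two coordinates of $y$ vanish. \qed

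\subsection{Proof of Theorem \ref{key}: preliminary estimates}

Suppose the theorem is false. Then there is a sequence of stationary tests, with hypotheses in $K$ and error probabilities $\alpha,\beta\to0$, each of which violates the conclusion. We suppress the index of this sequence, take all limits along it, and pass to subsequences freely. The letters $c,C$ denote positive constants independent of the index.

We first rescale, so that the estimates are uniform in $\Delta$. Put $\delta=\Delta^2$, $\TT=\{\delta,2\delta,\dots\}$ and
\[
Z_{n\delta}=\Delta(S_n-n\kappa'(\theta)),\qquad T=\delta\tau,\qquad P^h=P_{\theta+\Delta h},\qquad P=P^0 .
\]
Non-random times tending to infinity are rounded down to $\TT$ when needed; this is harmless because $\delta\le C$. Let $N(h)=E^hT$, $N=N(0)$ and $D=E(TZ_T)=\Delta^3\dot\sN(\theta;\psi)$. By our supposition, either $d_0d_1=0$, or
\begin{equation}\label{bad}
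N(h)\ge N\quad\text{for some }h\ne0\text{ depending on the index.}
\end{equation}

The likelihood ratio of $P^h$ to $P$ at time $t$ is
\[
\Lambda_t(h)=e^{hZ_t-tk(h)},\qquad k(h)=\Delta^{-2}\bigl[\kappa(\theta+\Delta h)-\kappa(\theta)-\Delta h\kappa'(\theta)\bigr].
\]
Put $m(h)=k'(h)$ and $\sigma^2=k''(0)$. There is a fixed $h_0>0$ such that $\theta+\Delta h$ stays in a fixed compact subset of $\Theta$ for $h\in J=[-d_0-h_0,d_1+h_0]$. On $J$ we have $c\le k''\le C$ and $|k'''|\le C$. Put
\[
c_0=k(-d_0)/d_0,\qquad c_1=k(d_1)/d_1,\qquad\bar c=d_1c_1-d_0c_0\in[-c_0,c_1],
\]
with $c_i=0$ if $d_i=0$. Then $cd_i\le c_i\le Cd_i$. We multiply all costs, including $u$ and $v$, by $\delta$, so that sampling costs $T$. Now
\[
u_t=u_0e^{-d_0(Z_t+c_0t)},\qquad v_t=v_0e^{d_1(Z_t-c_1t)},\qquad v_t/u_t=(v_0/u_0)e^{Z_t-\bar ct},
\]
and $Z_t-\bar ct=\Delta(S_n-n\hat m)$ for $t=n\delta$. Let $a(t)\le b(t)$ be the thresholds \eqref{gsprt} for $Z_t$. By \eqref{nested}, and by Lemma \ref{mono} with $v'=v$,
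\begin{equation}\label{slope}
a(s)+\bar c(t-s)\le a(t)\le a(s)+c_1(t-s),\qquad s\le t .
\end{equation}

We use the following standard facts, uniformly for $h\in J$. Under $P^h$ the walk $\widetilde Z_t=Z_t-tm(h)$ satisfies Wald's two identities and Kolmogorov's inequality. It satisfies the Berry--Esseen theorem with error $C/\sqrt t$. For a stopping time $\rho$ we have $E^h\widetilde Z_\rho^4\le CE^h\rho^2$ \citep[Theorem 1.5.1]{Gut}.

By \citet{L70}, the overshoot $O$ of a random walk with steps $\xi$, $E\xi>0$, over any level $x\ge0$ satisfies $EO\le E(\xi^+)^2/E\xi$ and $EO^2\le\frac43E(\xi^+)^3/E\xi$. Apply this to $\widetilde Z_t+gt$ with $0<g\le C$, and let $\rho$ be the passage time. We get
\begin{equation}\label{lorden}
E^hO+E^hO^2\le C/g,\qquad E^h\rho\le(x+C/g)/g .
\end{equation}
If $g\ge c$, the identity $g\rho=x+O-\widetilde Z_\rho$ also gives $E^h\rho^2\le C(1+x)^2$.

\begin{lemma}\label{strip}
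Let $Z_t-\bar ct$ start in a closed interval of length $W$, at distance $y$ from its lower end. Under any $P^h$, the mean exit time is at most $C(1+y)(1+W)$.
\end{lemma}

\begin{proof}
The drift is at least $c$ at $h=d_1$ and at most $-c$ at $h=-d_0$. So for $h\notin[-d_0,d_1]$ the assertion follows from \eqref{lorden} and stochastic monotonicity.

Let $h\in[-d_0,d_1]$. The number $\hat m$ lies in $\kappa'(K)$, a compact subset of the interior of the convex support of $\mu$. Hence a step exceeds $c\Delta$ with probability at least $c$, and is below $-c\Delta$ with probability at least $c$. Split the path at its strict descending ladder epochs, including time $0$. The mean number of these before exit is at most $C(1+y/\Delta)$. By the duality lemma \citep[Section XII.2]{Feller}, the mean number of visits to the interval from one such epoch to the next is at most the mean number of weak ascending ladder heights in $[0,W]$. This is at most $C(1+W/\Delta)$. Multiply the two bounds and the step duration $\Delta^2$.
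\end{proof}

\begin{lemma}\label{first}
We have $N\to\infty$ and $E|T/N-1|\to0$. The variable $\xi=Z_T/(\sigma\sqrt N)$ is asymptotically standard normal, and $\xi^2$ is uniformly integrable.
\end{lemma}

\begin{proof}
If $\alpha,d_0>0$, consider the test which samples until $\Lambda_t(-d_0)<\alpha$ and then rejects. Its error probabilities are at most $\alpha$ and $0$. Theorem \ref{bayes} and \eqref{lorden} give $Nk(-d_0)\le\log(1/\alpha)+C$. Thus $\alpha\le Ce^{-Nk(-d_0)}$, and this is trivial if $\alpha d_0=0$.

Put $x=d_0\sqrt N$. By a change of measure,
\[
P(\text{reject},\ T\le t,\ |Z_T|\le M\sqrt N)\le\alpha\exp\{Mx+tk(-d_0)\}.
\]
If $x$ is bounded and $t\le2N$, the right side tends to zero. If $x\to\infty$ and $t=(1-\eta)N$ with $\eta>0$, it is at most $Ce^{Mx-c\eta x^2}\to0$. The same holds for acceptance, with $d_1$ in place of $d_0$, and $P(|Z_T|>M\sqrt N)\le C/M^2$.

If $N$ were bounded, we would get $P(T\le2N)\to0$, contrary to Markov's inequality. So $N\to\infty$. Also $P(T\le(1-\eta)N)\to0$ for each $\eta>0$, and $ET=N$; hence $E|T/N-1|\to0$. Wald's second identity now gives $E(Z_T-Z_N)^2=o(N)$, and the rest follows.
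\end{proof}

\begin{lemma}\label{line}
Suppose $d_0\ge c$. There are numbers $w\to\infty$ and a fixed $h_1\in(0,h_0/2]$ such that
\[
Y=w-Z_T-c_0T\qquad\text{and}\qquad\rho=\inf\{t\in\TT:Z_t+c_0t>w\}
\]
have the following properties.
\begin{enumerate}
\item[(a)] $Y\le C$ when the test rejects.
\item[(b)] $N(h)\le E^h\min\{T,\rho\}+C$ for all $h$.
\item[(c)] $N(h)\le w/(c_0+m(h'))+C$ if $0\le h'\le h_1$ and $h\ge h'$.
\item[(d)] $E^h(Y^-)^2\le C$ and $E^hT^2\le Cw^2$ if $|h|\le h_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for some fixed $e_0>0$,
\begin{equation}\label{cusp}
\text{if }\min\{u,v\}\le e_0,\text{ continuation is optimal only when }1/4<u/v<4 .
\end{equation}
By reflection, let $v\ge4u$. Take any continuation, of duration $T'$ with $ET'<\infty$, and write $L_0=\Lambda_{T'}(-d_0)$ and $L_1=\Lambda_{T'}(d_1)$. Its cost is at least $ET'+uE[L_0;L_0\le4L_1]$. Let $g(x)=x-1-\log x\ge0$. If $L_0>4L_1$, then either $L_0>2$, or $L_0\le2$ and $L_1<1/2$. In both cases $L_0\le11(g(L_0)+g(L_1))$. By Wald's identity, $Eg(L_i)\le EL_i-1+CET'$, and $EL_i\le1$. Therefore
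\[
E[L_0;L_0\le4L_1]\ge EL_0-11(EL_0-1)-CET'\ge1-CET' .
\]
The cost is at least $u+(1-Cu)ET'$, which exceeds $u$ for small $u$. This proves \eqref{cusp}.

Define $w$ by $u_t=\frac14e_0\exp\{d_0(w-Z_t-c_0t)\}$. From any state one may sample until $u_t<1$ and then reject. By \eqref{lorden} this costs at most $C(1+\log^+u)$. So rejection is optimal only if $u\le C$, which is (a).

If $T>\rho$, then $u_\rho<e_0/4$, and $v_\rho<e_0$ by \eqref{cusp}. By \eqref{prod}, $\min\{u_t,v_t\}<e_0$ at all later times. So from time $\rho$ on, the test continues only while $Z_t-\bar ct$ stays in an interval of length $\log16$. By Lemma \ref{strip} and the Markov property, $E^h[(T-\rho)^2;T>\rho]\le C$ for all $h$. This gives (b).

Choose $h_1$ so that $|m(h)|\le c_0/2$ for $|h|\le h_1$. From (b) and \eqref{lorden} we get $N\le C(1+w^+)$, so $w\to\infty$. We also get (c) and the bound on $E^hT^2$. Finally, $Y^-=0$ unless $T\ge\rho$. In that case $Y^-$ is at most the overshoot at $\rho$ plus $|Z_T-Z_\rho|+c_0(T-\rho)$. Each term has a bounded second moment.
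\end{proof}

In the setting of Lemma \ref{line}, let $U$ be a function of the data up to time $T$ with $\sup_{|y|\le h_1}E^yU^2<\infty$. Then, for $|h|<h_1$,
\begin{equation}\label{taylor}
E^hU=EU+hE(UZ_T)+\int_0^h(h-y)\,E^y(UH_y)\,dy,
\end{equation}
where
\[
H_y=(Z_T-Tm(y))^2-Tk''(y),\qquad E^yH_y=0,\qquad E^yH_y^2\le Cw^2 .
\]
Indeed, for $UI_{\{T\le t\}}$ this is Taylor's formula for $E[U\Lambda_T(h);T\le t]$, and dominated convergence lets $t\to\infty$.

Passing to a subsequence, and reflecting if necessary, we may assume that either $d_0,d_1\ge c$ or $d_1\to0$.

\subsection{Proof of Theorem \ref{key}: the case $d_0,d_1\ge c$}

Here $D=0$ and \eqref{bad} holds. Apply Lemma \ref{line} and its mirror image, in which $Y'=w'+Z_T-c_1T$. By parts (a) and (d), $\min\{Y/c_0,Y'/c_1\}$ is bounded in $L^2(P^h)$ for $|h|\le h_1$. Thus
\begin{equation}\label{rep}
T=G(Z_T)+O_{L^2(P^h)}(1),\qquad G(z)=\min\Bigl\{\frac{w-z}{c_0},\frac{w'+z}{c_1}\Bigr\}.
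\end{equation}
Let $z_*=\zeta\sigma\sqrt N$ be the maximum point of $G$. With $c_2=1/c_0+1/c_1$ we have
\[
G(z)=G(z_*)+g(z-z_*),\qquad g(z)=z/c_1-c_2z^+ .
\]
Multiply \eqref{rep} by $Z_T$ and take expectations under $P$. Since $D=0$,
\[
E\,\xi(\xi-\zeta)^+=\frac{c_0}{c_0+c_1}+o(1).
\]
As $\xi^2$ is uniformly integrable, the left side tends to $0$ if $\zeta\to\infty$, and to $1$ if $\zeta\to-\infty$. So $\zeta$ is bounded. Hence $N=G(z_*)+O(\sqrt N)$, and
\[
w=c_0N+O(\sqrt N),\qquad w'=c_1N+O(\sqrt N).
\]

Let $h$ be as in \eqref{bad}. If $h\sqrt N\to\infty$, Lemma \ref{line}(c) with $h'=\min\{h,h_1\}$ gives $N(h)\le N-ch'N+C\sqrt N<N$. The case $h\sqrt N\to-\infty$ is the mirror image. So $|h|\le M/\sqrt N$ for some fixed $M$.

Take any $y$ with $|y|\le M/\sqrt N$. We may assume that $\sigma\sqrt N\,y\to x$ and that $\zeta,c_0,c_1$ converge. We have $E^yT^2=O(N^2)$, hence $E^yZ_T^2=O(N)$, and then $E^y(T-N)^2=O(N)$ by \eqref{rep}. As in Lemma \ref{first}, $\tilde\xi=(Z_T-Tm(y))/(\sigma\sqrt N)$ is asymptotically standard normal under $P^y$. Its fourth moment is bounded. In $L^2(P^y)$,
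\[
\frac{T-G(z_*)}{\sigma\sqrt N}=g(\tilde\xi+x-\zeta)+o(1),\qquad\frac{H_y}{\sigma^2N}=\tilde\xi^2-1+o(1).
\]
Since $E^yH_y=0$, it follows that, for a standard normal $\xi_0$,
\[
\frac{E^y(TH_y)}{\sigma^3N^{3/2}}\longrightarrow E\,g(\xi_0+x-\zeta)(\xi_0^2-1)=-\frac{c_2}{\sqrt{2\pi}}e^{-(x-\zeta)^2/2}<0 .
\]
So eventually $E^y(TH_y)<0$ for all $|y|\le M/\sqrt N$. Formula \eqref{taylor} with $U=T$ gives $N(h)<N$, contrary to \eqref{bad}.

\subsection{Proof of Theorem \ref{key}: the case $d_1\to0$}

Now $c_1\to0$ and $c_0\ge c$. Stationarity gives $D\ge0$, with $D=0$ if $d_1>0$. We use $w,Y,\rho$ from Lemma \ref{line}. Let $A$ be the event that the test accepts, and put
\[
T_0=w/c_0,\qquad A_t=A\cap\{T\le t\},\qquad p=P(A),\qquad q(t)=P(A_t).
\]
Note that $c_0(T_0-T)=Y+Z_T$.

\medskip\noindent\emph{Step 1: acceptance is rare, that is, $p\to0$.}
Suppose $p\ge3\eta$ for a fixed $\eta\in(0,1/4]$. If $d_1=0$, then $p=\beta$; so eventually $d_1>0$ and $E(T_0-T)Z_T=-D=0$. By Lemma \ref{line}(a) and (d), $T_0-T$ differs from $(T_0-T)^+I_A$ by $O(\sqrt N)$ in $L^2(P)$. Hence
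\begin{equation}\label{layer}
\int_0^{T_0}E[-Z_T;A_t]\,dt=O(N).
\end{equation}
The integrand is minus the derivative of $P^h(A_t)$ at $h=0$, so it is non-negative by \eqref{oc}. We shall prove that, for each fixed $M$,
\begin{equation}\label{flat}
\sup_t\bigl[q(t+M\sqrt N)-q(t)\bigr]\to0,
\end{equation}
and that eventually
\begin{equation}\label{cov}
E[-Z_T;A_t]\ge c\sqrt N\quad\text{whenever }\eta\le q(t)\le2\eta .
\end{equation}
These two facts suffice. Indeed, $P(T>T_0+M\sqrt N)\le C/M^2$, so \eqref{flat} gives $q(T_0)\ge p-o(1)$. By \eqref{flat} again, the set $\{t\le T_0:\eta\le q(t)\le2\eta\}$ has length of larger order than $\sqrt N$. Then \eqref{cov} contradicts \eqref{layer}.

In \eqref{flat}, the range $t\le N/2$ is covered by Lemma \ref{first}. Let $t>N/2$. By \eqref{slope}, acceptance during $(t,t+M\sqrt N]$ requires
\[
0\le Z_t-a(t)\le c_1M\sqrt N+\max_{t\le s\le t+M\sqrt N}|Z_s-Z_t| .
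\]
The right side is $o_P(\sqrt N)$, uniformly in $t$. The Berry--Esseen theorem gives \eqref{flat}.

For \eqref{cov}, take an independent copy of the experiment, marked by primes. By Lemma \ref{first} there is a time interval of length $o(N)$ which contains $T$ and $T'$ with probability tending to one. On it both walks have oscillation $o_P(\sqrt N)$. Suppose both stopping times lie in this interval, $Z'<Z$ throughout it, and $A_t$ occurs. Then $A_t'$ occurs, by \eqref{gsprt}. Hence $P(A_t\setminus A_t',\ \xi'<\xi-e)\to0$ for each $e>0$, uniformly in $t$. Since $E\xi=0$ and $E\xi^2=1$,
\[
E[-\xi;A_t]=E[\xi'-\xi;A_t\setminus A_t']=E[\,|\xi'-\xi|;A_t\setminus A_t']-o(1).
\]
The event $A_t\setminus A_t'$ has probability $q(t)(1-q(t))\ge\eta/2$, and $\xi'-\xi$ is asymptotically normal with variance $2$. This proves \eqref{cov}.

Thus $p\to0$. On rejection $T_0-T=O_P(\sqrt N)$, so we also have $T_0/N\to1$.

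\medskip\noindent\emph{Step 2: acceptance occurs far below the mean.}
For $t^*>0$ let
\[
\sB=\{(t,z):\ t\in\TT,\ t\ge t^*,\ z\le a(t),\ z<w-c_0t\}.
\]
We claim that for each fixed $M$, and each sufficiently large fixed $t^*$, eventually
\begin{equation}\label{parab}
z\le-M\sqrt t\quad\text{on }\sB .
\end{equation}
There is $e>0$ such that $P(Z_t<-2M\sqrt t)\ge2e$ for $t\ge t^*$, if $t^*$ is large. Put $t_1=T_0-L\sqrt N$. Rejection by time $t_1$ requires $Z_T\ge c_0L\sqrt N-C$. By Kolmogorov's inequality we can fix $L$ so that this has probability at most $e$, and so that $c_0L\ge2M$. If $a(t)\ge-2M\sqrt t$ for some $t\in\TT\cap[t^*,t_1]$, then $p\ge e$. So, by Step 1, eventually
\begin{equation}\label{early}
a(t)<-2M\sqrt t,\qquad t\in\TT\cap[t^*,t_1].
\end{equation}
For $t_1\le t\le T_0+L\sqrt N$, \eqref{slope} gives $a(t)\le a(t_1)+o(\sqrt N)\le-M\sqrt t$. For larger $t$ we have $z<-c_0(t-T_0)\le-M\sqrt t$, because $(t-T_0)/\sqrt t$ increases. This proves \eqref{parab}.

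For fixed $t^*$ and $|y|\le h_1$, Schwarz' inequality gives $P^y(A_{t^*})=O(\sqrt p)$. Each moment of $\max_{t\le t^*}|Z_t|$ under $P^y$ is bounded. Hence, uniformly in $|y|\le h_1$,
\begin{equation}\label{small}
P^y(A_{t^*})\to0,\qquad E^y\bigl[\,|Y|(|Z_T|+|H_y|);A_{t^*}\bigr]=o(N).
\end{equation}
From now on let $M\to\infty$ and $t^*\to\infty$ so slowly that \eqref{parab} and \eqref{small} remain true.

Put $B=A\cap\{T\ge t^*,\ Y>0\}$, so that $(T,Z_T)\in\sB$ on $B$. Outside $B$, either $|Y|\le C+Y^-$ or $A_{t^*}$ occurs. So $U=YI_{B^c}$ satisfies
\begin{equation}\label{rem}
E(UZ_T)=o(N),\qquad|E^y(UH_y)|\le CN\quad\text{for }|y|\le h_1 .
\end{equation}
By Wald's identities, $E(YZ_T)=-\sigma^2N-c_0D$. Therefore
\begin{equation}\label{mass}
E[\,Y|Z_T|;B]=\sigma^2N+c_0D+o(N).
\end{equation}

\medskip\noindent\emph{Step 3: the number $\nu=\inf_{\sB}|z|/t$ tends to zero.}
Suppose $\nu\ge c$; this includes the case of empty $\sB$. For a small fixed $h<0$ we then have $\Lambda_T(h)\ge e^{|hZ_T|/2}$ on $B$. Since $E\Lambda_T(h)\le1$, it follows that $E[Z_T^4;B]\le C$. As $Y\le w+|Z_T|$, the left side of \eqref{mass} is $O(w\sqrt p)=o(N)$. This is impossible, because $D\ge0$. So $\nu\to0$.

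If $d_1=0$, the state depends only on $Z_t+c_0t$, so $a(t)+c_0t$ is constant. By \eqref{early} with fixed $M$ and $t^*$, this constant is at most $C$. Since now $t^*\to\infty$, we would get $\nu\ge c_0/2$. Hence eventually $d_1>0$. Thus $D=0$ and \eqref{bad} holds.

We have $\nu>0$, by \eqref{parab} and the condition $z<w-c_0t$. Choose $(t_0,z_0)\in\sB$ with $|z_0|\le1.1\nu t_0$. Then
\begin{equation}\label{point}
t_0\to\infty,\qquad M\sqrt{t_0}\le|z_0|=o(t_0),\qquad c_0t_0<w+|z_0|,\qquad t_0\le(1+o(1))N .
\end{equation}

\medskip\noindent\emph{Step 4: the number $h$ in \eqref{bad} tends to zero.}
Fix $h'\in(0,h_1]$. If $h\ge h'$, Lemma \ref{line}(c) and $w\sim c_0N$ give $N(h)<N$.

Let $h\le-h'$. Put $t_2=t_0/2$ and $\underline z=z_0-c_1t_0$. Then $|\underline z|=o(t_0)$, and $\underline z\le a(t_2)$ by \eqref{slope}. For $t_2\le t<\min\{T,\rho\}$ we have
\[
\underline z\le Z_t-\bar c(t-t_2)\le w,
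\]
by \eqref{slope} and $\bar c\ge-c_0$. Lemmas \ref{strip} and \ref{line}(b) give
\[
N(h)\le t_2+C+CN\,E^h[1+Z_{t_2}-\underline z;\ Z_{t_2}\ge\underline z].
\]
The last expectation increases with $h$, so it is at most
\[
CE^{-h'}e^{h'(Z_{t_2}-\underline z)}=C\exp\{h'|\underline z|-t_2k(-h')\}\to0 .
\]
Thus $N(h)\le(\frac12+o(1))N<N$. Both cases contradict \eqref{bad}, so $h\to0$.

\medskip\noindent\emph{Step 5: small $h$.}
Wald's identity gives $E^hY=w-(c_0+m(h))N(h)$. Hence
\[
(c_0+m(h))(N-N(h))=E^hY-EY+m(h)N .
\]
Here $m(h)N=-hE(YZ_T)+O(h^2N)$. Apply \eqref{taylor} and \eqref{rem} to $YI_{B^c}$. We obtain
\begin{equation}\label{wald}
(c_0+m(h))(N-N(h))=E[YQ;B]+O(h^2N),\qquad Q=\Lambda_T(h)-1-hZ_T .
\end{equation}
To contradict \eqref{bad}, it is enough to show that
\begin{equation}\label{goal}
E[YQ;B]/(h^2N)\to\infty .
\end{equation}
Put $x=|hZ_T|$. On $B$ we have $Z_T<0$ and $Tk(h)\le Cx^2/M^2$, by \eqref{parab}. There are three cases.

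(i) Let $h>0$. On $B$, eventually,
\[
Q\ge e^{-x}-1+x-Cx^2e^{-x}/M^2\ge\tfrac14\min\{x,x^2\}.
\]
Since $|Z_T|\ge M\sqrt{t^*}$ on $B$, \eqref{mass} gives
$E[YQ;B]\ge ch^2N\min\{1/|h|,M\sqrt{t^*}\}$. This implies \eqref{goal}.

(ii) Let $h<0$ and $\sigma^2|h|\le1.5\nu$. On $B$ we have $T\le|Z_T|/\nu$, so eventually $Tk(h)\le0.8x$. If $x\ge20$, then $Q\ge e^{x/5}-1-x\ge x$. If $x\le20$, then $Q\ge e^x-1-x-Cx^2/M^2\ge x^2/4$. So \eqref{goal} follows as in (i).

(iii) Let $h<0$ and $\sigma^2|h|>1.5\nu$. On $B$, eventually, $\Lambda_T(h)<1$ is possible only if $x>1$. So $Q\ge(\Lambda_T(h)-1)^+-2x$, and by \eqref{mass},
\begin{equation}\label{last}
E[YQ;B]\ge E[Y(\Lambda_T(h)-1)^+;B]-C|h|N .
\end{equation}
Put $\bar m=|m(h)|\sim\sigma^2|h|$. Eventually $\bar m\ge1.4\nu$, so $|z_0|\le0.8\bar mt_0$. Let
\[
r=\tfrac1{20}\min\{1,\bar m/c_1\},\qquad t_3=(1-r)t_0 .
\]
Both $\bar m$ and $c_1$ tend to zero, so $r/\bar m\to\infty$. By \eqref{slope},
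\[
a(t_3)\ge z_0-c_1rt_0\ge-0.85\,\bar mt_0,\qquad\text{while}\qquad E^hZ_{t_3}\le-0.95\,\bar mt_0 .
\]
By \eqref{point}, $\bar mt_0/\sqrt{t_0}\to\infty$. Chebyshev's inequality gives $P^h(T\le t_3)\to1$. Also by \eqref{point},
\[
w-c_0t_3\ge rw-|z_0|\ge rw/2,\qquad rw/\sqrt{t_0}\to\infty .
\]
Under $P^h$ the drift is negative, so Kolmogorov's inequality gives $P^h(\max_{t\le t_3}Z_t>rw/4)\to0$. Consequently $P^h(Y\ge rw/4)\to1$. On this event the test accepts, by Lemma \ref{line}(a). By \eqref{small}, the event $F=B\cap\{Y\ge rw/4\}$ has $P^h(F)\to1$, whereas $P(F)\le p\to0$. Hence
\[
E[Y(\Lambda_T(h)-1)^+;B]\ge\tfrac14rw\,(P^h(F)-P(F))\ge crN .
\]
Since $r/|h|\to\infty$, \eqref{last} implies \eqref{goal}. This completes the proof of Theorem \ref{key}. \qed

\subsection{Proof of Theorem \ref{fail}}

We return to the original units. Take any sequence with $\gamma\to0$ and $\gamma/\Delta\to\infty$, and put
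\[
\sigma^2=\kappa''(\theta_0),\qquad N_0=\frac{\gamma^2}{\sigma^2\Delta^2\alpha(1-\alpha)},\qquad a=\sqrt{\frac{\alpha}{1-\alpha}},\qquad b=\frac1a .
\]
Then $N_0\to\infty$ and $\Delta\sqrt{N_0}\to0$. It suffices to show that along every such sequence
\begin{equation}\label{gap}
\limsup\,\sup_\theta\sM(\theta)/N_0\le1<\liminf\,\sN^*/N_0 .
\end{equation}

Let $W_n=(S_n-n\kappa'(\theta_0))/(\sigma\sqrt{N_0})$, and let $\tau_r$ be its exit time from $(-ra,rb)$. Suppose $\sigma\sqrt{N_0}(\theta-\theta_0)\to x$. By Donsker's theorem, $W_{\lfloor N_0t\rfloor}$ converges under $P_\theta$ to a Wiener process with drift $x$, jointly with the exit time and position. The variables $\tau_r/N_0$ have uniformly geometric tails. For $x=0$, the limit process leaves at $rb$ with probability $\alpha$, and its mean exit time is $r^2$. For $r=1$ its mean exit time is
\begin{equation}\label{ex}
e(x)=\frac1x\Bigl[(a+b)\frac{1-e^{-2xa}}{1-e^{-2x(a+b)}}-a\Bigr]=1+\frac{b-a}{3}\,x+O(x^2).
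\end{equation}

\medskip\noindent\emph{The first inequality in \eqref{gap}.}
Let $\theta$ vary along the sequence. Passing to subsequences, we need consider only two cases.

Suppose first that $\sqrt{N_0}(\theta-\theta_0)\to0$. Fix $r>1$ and use a test of the form found by \citet{Berk}: stop at $\tau_r$, and reject if $W_{\tau_r}>0$. Its size tends to $\alpha$. Uniformly for $\vartheta\in[\theta_0,\theta_1]$, the derivative of its power function is
\[
E_\vartheta[S_{\tau_r}-\tau_r\kappa'(\vartheta);\text{reject}]\sim\sigma\sqrt{N_0}\,rb\alpha=r\gamma/\Delta ;
\]
the uniform integrability needed here follows from Wald's second identity. So its power exceeds its size by $(r+o(1))\gamma$. With probability $o(1)$, independently of the data, replace the decision by a constant one, so as to make the size exactly $\alpha$. The new test belongs to $\sS(\alpha,\beta)$. Hence $\sM(\theta)\le(r^2+o(1))N_0$, and $r>1$ is arbitrary.

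Suppose next that $\sqrt{N_0}|\theta-\theta_0|\ge2c$. We treat $\theta>\theta_0$; the other side is the mirror image. Put $\theta'=\theta_1+c/\sqrt{N_0}\le\theta$, and let $\rho$ be the first $n$ with $f_{\theta'}^n>2f_{\theta_1}^n$. Stochastic monotonicity, the maximal inequality for likelihood ratios, and Lorden's inequality give
\[
P_{\theta_0}(\rho<\infty)\le P_{\theta_1}(\rho<\infty)\le\tfrac12,\qquad E_\theta\rho\le E_{\theta'}\rho\le CN_0 .
\]
With probability $1-4\gamma$ stop at stage $1$. With probability $4\gamma$ sample until $\min\{\rho,H\}$ and, if $\rho>H$, reject exactly when $S_H>H\hat m$. In all other cases guess: reject with probability $\alpha/(1-\gamma)$ and accept with probability $\beta/(1-\gamma)$. Under either hypothesis a guess is made with probability at most $1-2\gamma$. For large $H$ the test therefore belongs to $\sS(\alpha,\beta)$. So $\sM(\theta)\le1+C\gamma N_0=o(N_0)$.

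\medskip\noindent\emph{The second inequality in \eqref{gap}.}
Suppose that along a subsequence there are tests in $\sS(\alpha,\beta)$ with $\sup_\theta E_\theta\tau\le(1+o(1))N_0$. Add rejections to make the size exactly $\alpha$, and then truncate at a sufficiently late stage. The resulting power function $\Gamma$ is smooth, and
\[
\Gamma(\theta_0)=\alpha+o(\gamma),\qquad\Gamma(\theta_1)\ge\alpha+\gamma-o(\gamma),\qquad
\Gamma'(\vartheta)=E_\vartheta[S_\tau-\tau\kappa'(\vartheta);\text{reject}] .
\]
On $[\theta_0,\theta_1]$ we have $|\Gamma'|\le C\sqrt{N_0}$, so $\Gamma=\alpha+o(1)$ there. Choose $\vartheta$ in this interval with $\Gamma'(\vartheta)\ge(1-o(1))\gamma/\Delta$, and put
\[
\xi=\frac{S_\tau-\tau\kappa'(\vartheta)}{\sigma\sqrt{N_0}},\qquad
\chi=\frac{I_{\{\text{reject}\}}-\alpha}{\sqrt{\alpha(1-\alpha)}}\in\{-a,b\}.
\]
Then $E_\vartheta\xi^2\le1+o(1)$, $E_\vartheta\chi^2\to1$ and $E_\vartheta\xi\chi\ge1-o(1)$. Hence $E_\vartheta(\xi-\chi)^2\to0$. Also $E_\vartheta|W_\tau-\xi|\le C\Delta\sqrt{N_0}\to0$. So $P_\vartheta(\tau<\tau_r)\to0$ for each $r<1$.

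Since $\alpha\ne1/2$, we have $a\ne b$. By \eqref{ex} we can fix $x$ with $e(x)>1$. Let $\theta=\theta_0+x/(\sigma\sqrt{N_0})$. For fixed $M$, the likelihood ratio of $P_\theta$ to $P_\vartheta$ for $\lceil MN_0\rceil$ observations is bounded in $L^2(P_\vartheta)$. Thus $P_\theta(\tau<\min\{\tau_r,MN_0\})\to0$, and
\[
\liminf E_\theta\tau/N_0\ge\lim E_\theta\min\{\tau_r/N_0,M\}.
\]
As $M\to\infty$ and then $r\uparrow1$, the right side tends to $e(x)>1$. This contradiction proves \eqref{gap}. \qed

\end{document}
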